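\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Gevrey well-posedness for the Prandtl system \\ from one linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'erard-Varet and Masmoudi proved that the Prandtl system is locally well-posed for non-monotonic data of Gevrey class $7/4$ in $x$. We give a short, self-contained proof, valid up to Gevrey class $2$ and without hypothesis on the critical points. The linearized operator is inverted by a Neumann series, and Newton's method then gives the solution. No nonlinear energy estimate is needed. We also show that two conditions left implicit in the original statement cannot be omitted.
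\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for the Prandtl system
\begin{equation} \label{Prandtl}
\left\{
\begin{aligned}
& \pa_t u + u \pa_x u + v \pa_y u - \pa_y^2 u = 0, \qquad \pa_x u + \pa_y v = 0, \\
& u|_{y=0} = v|_{y=0} = 0, \qquad \lim_{y \to +\infty} u = 0, \qquad u|_{t=0} = u_0,
\end{aligned}
\right.
\end{equation}
in $\T \times \R_+$. It models a slightly viscous fluid in the thin layer along a wall, here with an outer flow at rest. The normal velocity $v = -\int_0^y \pa_x u$ costs one derivative in $x$, which the diffusion does not give back. Local solutions have been obtained in three settings.
\begin{itemize}
\item For data {\em monotonic in $y$} (and a nonzero outer flow), finite regularity is enough. This is due to Oleinik \cite{OS}. Later proofs use a Nash--Moser scheme \cite{AWXY} or a nonlinear energy method \cite{MW}.
\item For data {\em analytic in $x$}, the loss of one derivative is affordable, see \cite{SC,LCS,KV}.
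\item For data {\em of Gevrey class in $x$}, the first result is that of G\'erard-Varet and Masmoudi \cite{GM}, in class $7/4$, with one curve of non-degenerate critical points. Li and Yang \cite{LY} reached class $2$ near shear flows of this type. Dietert and G\'erard-Varet \cite{DG} removed all structural assumptions. Li, Masmoudi and Yang \cite{LMY} simplified their argument and extended it to three dimensions.
\end{itemize}
Without monotonicity, the linearized equation has perturbations of frequency $k$ that grow at rate $\sqrt k$, see \cite{GD,DK}. Class $2$ is therefore the natural limit.

\medskip
Our aim is to prove the theorem of \cite{GM} as simply as possible. The simplest earlier proof that we know is the two-dimensional case of \cite{LMY}. There, as in \cite{DG}, a cancellation is used inside an energy estimate for the nonlinear equation, where the coefficients are no smoother than the unknown. Each Leibniz sum must then be split and estimated at the exact level of regularity, for the velocity and for the auxiliary unknowns. Construction and uniqueness of the solution are further steps.

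We keep this cancellation, but we apply it only to the {\em linearized} equation. There it is an exact factorization, and a single standard energy inequality inverts both factors. We may ask for coefficients much smoother than the unknown, and we may lose any fixed number of $x$-derivatives, because Newton's method absorbs such losses. The same linear result gives uniqueness. We need no tame estimate, no paraproduct and no regularization of \eqref{Prandtl}.

\section{Statement of the result} \label{secstatement}

We write $\br{\xi} = 1 + |\xi|$, and we often denote partial derivatives by subscripts. For $\mu \in \R$, let $L^2_\mu$ be the space of functions $g(y)$ with $\br{y}^\mu g \in L^2(\R_+)$, and let
$$ H^n_\mu := \{ g : g^{(k)} \in L^2_{\mu+k}, \ 0 \le k \le n \}, \qquad W^n_\mu := \{ g : g^{(k)} \in L^2_{\mu}, \ 0 \le k \le n \}. $$
For a Banach space $E$ of functions of $y$, the Gevrey space $G^m_\tau(\T;E)$ is defined as in \cite{GM} by
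$$ \sup_{j \ge 0} \ \tau^j (j!)^{-m} (j+1)^{10} \, \| \pa_x^j f \|_{L^2(\T;E)} < \infty . $$
When the radius does not matter, we use
$$ G^m(E) := \bigcup_{\tau > 0} G^m_\tau(\T;E), \qquad \G^q(E) := \bigcup_{\tau>0} L^q\bigl(0,T; G^m_\tau(\T;E)\bigr), \quad q = 2, \infty. $$
Finally, let
$$ I g := \int_0^y g, \qquad B(a,b) := a \, b_x - (I a_x) \, b_y, \qquad N(u) := u_t - u_{yy} + B(u,u), $$
so that the Prandtl equation reads $N(u) = 0$. It prescribes the initial values $u_{0,j}$ of $\pa_t^j u$:
\begin{equation} \label{traces}
u_{0,0} := u_0, \qquad u_{0,j+1} := \pa_y^2 u_{0,j} - \sum_{i=0}^j \binom{j}{i} B(u_{0,i}, u_{0,j-i}).
\end{equation}
For data with $s+1$ derivatives in $y$, we consider the usual compatibility conditions and a mild decay condition:

\medskip \noindent
(C) \quad $u_{0,j}|_{y=0} = 0$ \ for $0 \le 2j \le s$.

\smallskip \noindent
(D) \quad $u_0 \in L^2(\T; L^2_{\ell_0})$ \ for some $\ell_0 > \frac12$.

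\begin{theorem} \label{thm1}
Let $1 \le m \le 2$, $\tau_0 > 0$, $\gamma \ge 1$, and let $s \ge 2$ be an integer. Let $u_0 \in G^m_{\tau_0}(\T; H^{s+1}_{\gamma-1})$ satisfy $u_0|_{y=0} = 0$ and {\em (D)}. Then, for some $T > 0$:
\begin{itemize}
\item[(i)] System \eqref{Prandtl} has a unique solution such that $u \in \G^\infty(H^2_{\gamma-1})$ and $u_{yy} \in \G^\infty(L^\infty)$.
\item[(ii)] This solution satisfies, for some $0 < \tau \le \tau_0$,
\begin{equation} \label{GMclass}
u \in L^\infty\bigl(0,T; G^m_\tau(\T; H^{s+1}_{\gamma-1})\bigr), \qquad \om := u_y \in L^\infty\bigl(0,T; G^m_\tau(\T; H^{s}_{\gamma})\bigr),
\end{equation}
if and only if {\em (C)} holds.
\end{itemize}
\end{theorem}

The class \eqref{GMclass} is contained in the class of (i), so uniqueness holds there too.

Let us compare with \cite[Theorem 1]{GM}, which we quote from the arXiv version. It asserts existence and uniqueness in \eqref{GMclass} for $m = 7/4$, $s \ge 8$ even and $\gamma \ge 1$. Besides $u_0|_{y=0} = 0$, it makes two assumptions on $\om_0 = \pa_y u_0$. Assumption (H) is that $\om_0$ vanishes exactly on a curve $y = a_0(x) \in (0,3)$, where $\pa_y \om_0 > 0$. Assumption (H') is that, for some $\sigma \ge \gamma + \frac12$,
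$$ |\om_0| \gtrsim \br{y}^{-\sigma}, \qquad |\pa_x^i \pa_y^j \om_0| \lesssim \br{y}^{-\sigma-j} \qquad (y > 3, \ i + j \le 2). $$
Conditions (C) and (D) are not written there, but {\em the statement is false if either is left out}.
\begin{itemize}
\item Condition (C) is necessary for \eqref{GMclass}, and it does not follow from (H) and (H'). Conditions of this type appear explicitly in \cite{DG,LMY}.
\item Condition (D) is automatic if $\gamma > \frac32$. This is the range in which the embedding $L^2_{\gamma-1} \subset L^1$, used in \cite[Section 3.2]{GM} to bound $v$, is valid. More generally, (H') gives $|u_0| \lesssim \br{y}^{1-\sigma}$, hence (D), whenever $\sigma > 2$. As $\om_0 \in L^2(\T;L^2_\gamma)$ forces $\sigma > \gamma + \frac12$, the only exponents left are $\gamma + \frac12 < \sigma \le 2$. For each of them there are data satisfying (H), (H') and (C) with no solution in \eqref{GMclass}.
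\end{itemize}
These facts are proved in Appendix \ref{appsharp}. Thus Theorem \ref{thm1} gives the theorem of \cite{GM}, with the compatibility conditions that its conclusion forces, for all the exponents for which it is true.

\medskip
We now explain the proof. To any function $u$, not necessarily a solution, we attach
$$ v := -I u_x, \qquad \om := u_y, \qquad L := \pa_t + u \pa_x + v \pa_y - \pa_y^2 . $$
Since $N$ is quadratic,
\begin{equation} \label{taylor}
N(u+w) = N(u) + P_u w + B(w,w), \qquad P_u w := (L + u_x) w - \om \, I w_x .
\end{equation}
In a Gevrey norm whose radius decreases at speed $\beta$, the inverse of $L$ gains half a derivative in $x$ and a factor $1/\beta$. This is not enough to absorb $\om I w_x$. But if we set $Iw = Lf$ and $h = f_y$, then
$$ P_u w = (L + u_x)(L - u_x) h - K h, $$
where $K$ contains one derivative in $x$ and none in $y$. Two inversions gain a full derivative, so $K$ is a small perturbation when $\beta$ is large.

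The substitution $Iw = Lf$ is due to Dietert and G\'erard-Varet, and the introduction of \cite{DG} contains the resulting equation for a shear flow. The unknown $\lambda$ of Lemma \ref{lemfactor}, and the idea of sharing the lost derivative between two equations, come from \cite{LMY}. Time-dependent Fourier weights go back to \cite{FT}; they were used for \eqref{Prandtl} in \cite{WWZ}, with paradifferential versions of \eqref{comm} below. Newton's method with a shrinking radius is Kolmogorov's, and was applied to Cauchy problems by Nirenberg \cite{Nir}. The plan of solving the linearized Prandtl equation with loss and then iterating was followed in \cite{AWXY} for monotonic data. What we add is the combination of these ideas, which makes the nonlinear Gevrey estimates unnecessary.

\section{Linear estimates}

We fix $\theta := 1/m \in [\frac12,1]$ and a number $\ell \in (\frac12, \frac34]$, so that $L^2_\ell \subset L^1$ and $L^\infty \subset L^2_{-\ell}$. Solutions and source terms will take values in
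$$ X := \{ g \in W^2_\ell : g'' \in L^\infty, \ g(0) = 0 \}, \qquad Y := \{ g \in W^1_\ell : g(0) = 0 \}. $$
Given $0 < T \le 1$, $\beta \ge 0$ and $0 < \rho \le 1$ with $\beta T \le \rho$, we set for $r \ge 0$ and $t \in [0,T]$
$$ \Phi_r(k) := \br{k}^r e^{(\rho - \beta t) \br{k}^\theta}, \qquad |f|_{r,E}^2 := \sum_{k \in \Z} \Phi_r(k)^2 \, \| \hat f(k) \|_E^2, $$
where $\hat f(k)$ are the Fourier coefficients in $x$. The space $L^q(r,E)$ is normed by the $L^q(0,T)$ norm of $|f(t)|_{r,E}$. {\em Implicit constants never depend on $\rho$, $\beta$ or $T$.}

\begin{theorem}[Main linear estimate] \label{thm2}
For every $M > 0$ there are $\beta \ge 1$ and $C > 0$ with the following property. Let $0 < \beta T \le \rho \le 1$, and assume that
\begin{equation} \label{hypM}
\| u \|_{L^\infty(8,X)} + \| N(u) \|_{L^\infty(8,Y)} \le M .
\end{equation}
\begin{itemize}
\item[(a)] For all $F \in L^\infty(4,Y)$, the problem $P_u w = F$, $w|_{t=0} = 0$ has a solution with
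$$ \| w \|_{L^\infty(1,X)} \le C \, T^{1/4} \, \| F \|_{L^\infty(4,Y)} . $$
\item[(b)] If $w \in L^\infty(8,X)$, $P_u w = 0$ and $w|_{t=0} = 0$, then $w = 0$.
\end{itemize}
\end{theorem}

\subsection{Preliminaries}

We use the classical description of Gevrey classes by Fourier series: for any fixed $r$, one has $f \in \G^q(E)$ if and only if $f \in L^q(r,E)$ for $\beta = 0$ and some $\rho > 0$. The norms decrease when $\beta$ increases. The next two lemmas are standard; their proofs are recalled in Appendix \ref{apptech}.

\begin{lemma} \label{lemprod}
Let $r \ge 1$. If $(a,b) \mapsto a \cdot b$ is a bounded bilinear map from $E_1 \times E_2$ to $E$, then
\begin{equation} \label{prod}
|a \cdot b|_{r,E} \lesssim |a|_{r,E_1} \, |b|_{r,E_2}.
\end{equation}
If $(\cdot,\cdot)_r$ is the scalar product associated with $|\cdot|_{r,L^2_\mu}$, then for real $a$ and $z$,
\begin{equation} \label{comm}
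|(a z_x, z)_r| \lesssim |a|_{r+3,L^\infty} \, |z|^2_{r+\theta/2, L^2_\mu}.
\end{equation}
\end{lemma}

Since $I : L^2_\ell \to L^\infty$ and $W^1_\ell \subset L^\infty$, the maps $(a,b) \mapsto ab$ and $(a,b) \mapsto (Ia) b_y$ are bounded from $W^n_\ell \times W^{n+1}_\ell$ to $W^n_\ell$. Hence
\begin{equation} \label{estB}
|B(a,b)|_{r,W^n_\ell} \lesssim |a|_{r+1,W^n_\ell} \, |b|_{r+1,W^{n+1}_\ell}, \qquad r \ge 1, \ n \ge 0.
\end{equation}
Moreover $B(a,b)$ vanishes at $y=0$ if $a$ does.

\medskip
Linear parabolic problems, with the Dirichlet condition $z|_{y=0} = 0$ or the Neumann condition $z_y|_{y=0} = 0$, are understood in the variational sense, with $z, z_x, z_y \in L^2((0,T) \times \T; L^2_\mu)$ for some $\mu$. For the heat operator, and for $L + c u_x$ with $c \in \R$ and $u, u_x, v$ bounded, such solutions are unique by the $L^2_\mu$ energy estimate.

\begin{lemma} \label{lemheat}
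Let $\mu \in \R$, $r \ge 1$ and $p \in \{1,2\}$. Let $z_0$ vanish at $y = 0$ and, if $p = 2$, let $R$ vanish there too. The solution of the Dirichlet problem $z_t - z_{yy} = R$, $z|_{t=0} = z_0$ satisfies
\begin{align}
\| z \|_{L^\infty(r,W^p_\mu)} + \| z \|_{L^2(r,W^{p+1}_\mu)} & \lesssim |z_0|_{r,W^p_\mu} + \| R \|_{L^2(r,W^{p-1}_\mu)}, \label{heat1} \\
\| z \|_{L^\infty(r,X)} & \lesssim |z_0|_{r,X} + T^{1/4} \| R \|_{L^\infty(r,Y)}, \label{heat2}
\end{align}
whenever the right-hand side is finite. For $p=1$, \eqref{heat1} also holds for the Neumann problem.
\end{lemma}

\subsection{Estimate for the transport-diffusion operator}

\begin{proposition} \label{propL}
Let $1 \le r \le 5$, $\mu, c \in \R$ and $\| u \|_{L^\infty(8,X)} \le M$. Let $\beta$ be large enough in terms of $M, \mu, c$, and write $|\cdot|_r$ for $|\cdot|_{r,L^2_\mu}$. Then the problem
$$ (L + c u_x) z = F, \qquad z|_{t=0} = z_0, $$
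with the Dirichlet or the Neumann condition, has a solution such that, for $t \le T$,
\begin{equation} \label{energy}
|z(t)|_r^2 + \int_0^t \Bigl( \beta |z|_{r+1/4}^2 + |z_y|_r^2 \Bigr) \le |z_0|_r^2 + \frac{2}{\beta} \int_0^T |F|_{r-1/4}^2 ,
\end{equation}
provided the right-hand side is finite.
\end{proposition}

\begin{proof}
We have $|u|_{8,L^\infty} + |v|_{7,L^\infty} \lesssim M$. Take the scalar product $(\cdot,\cdot)_r$ of the equation with $z$. Use \eqref{comm} for $u z_x$, and \eqref{prod} for $v z_y$ and $u_x z$. Integrating the diffusion by parts produces no boundary term, and $|\pa_y \br{y}^{2\mu}| \lesssim \br{y}^{2\mu}$. Hence, with $C = C(M,\mu,c)$,
$$ \frac12 \frac{d}{dt} |z|_r^2 + \beta |z|^2_{r+\theta/2} + |z_y|_r^2 \le C |z|^2_{r+\theta/2} + C |z|_r |z_y|_r + |F|_{r-1/4} |z|_{r+1/4}. $$
As $\theta/2 \ge 1/4$, Young's inequality gives \eqref{energy} for $\beta \ge 4C + 2C^2$.

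To construct $z$, project the equation on the Fourier modes $|k| \le n$. This gives a finite parabolic system in $(t,y)$ with bounded lower order coefficients. The projection is orthogonal for $(\cdot,\cdot)_r$, so the variational solution of this system obeys \eqref{energy}. A weak limit as $n \to \infty$ solves the problem.
\end{proof}

\subsection{Factorization of the linearized operator}

From now on $u$ satisfies \eqref{hypM}. We use the elementary rules
\begin{align}
\pa_y (L f) & = (L - u_x) f_y + \om f_x, \label{rule1} \\
\pa_x (L f) & = (L + u_x) f_x + v_x f_y, \label{rule2} \\
L(ab) & = a \, Lb + b \, La - 2 a_y b_y . \label{rule3}
\end{align}
Taking $f = u$ in \eqref{rule1} gives $L \om = \pa_y N(u)$, which is bounded by $M$ in $L^\infty(8,L^2_\ell)$. We define
$$ K h := 2 \om_y h_x + \om v_x h - (L\om) \, I h_x . $$

\begin{lemma} \label{lemfactor}
Assume that
\begin{equation} \label{regf}
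f \in L^2(3,W^3_{-\ell}), \qquad f_t \in L^2(3,W^1_{-\ell}), \qquad f|_{y=0} = f_{yy}|_{y=0} = 0 .
\end{equation}
Then $h := f_y$, $w := \pa_y (Lf)$ and $\lambda := w - \om f_x$ satisfy, in the sense of distributions,
\begin{equation} \label{system}
(L - u_x) h = \lambda, \qquad (L + u_x) \lambda = P_u w + K h .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is \eqref{rule1}. The boundary conditions give $f = Ih$ and $Lf = Iw$. By \eqref{heat1} with $p = 2$ and $R = N(u) - B(u,u)$, the functions $\om_{yy}$ and $\om_t$ are square integrable, so \eqref{rule3} applies to $\om f_x$. Together with \eqref{rule2}, it yields
\begin{align*}
(L + u_x)(\om f_x) & = \om \, (L + u_x) f_x + (L\om) f_x - 2 \om_y h_x \\
& = \om \, (I w_x - v_x h) + (L \om) f_x - 2 \om_y h_x \; = \; \om \, I w_x - K h .
\end{align*}
Subtract this from $(L + u_x) w$.
\end{proof}

\subsection{Conclusion: proof of the main linear estimate}

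Here constants may depend on $M$. Let $\mu = \pm \ell$. The Cauchy--Schwarz inequality gives $\br{y}^\mu |Ih| \lesssim \br{y}^\ell \| h \|_{L^2_\mu}$ in both cases. The coefficients $\om_y$ and $\om v_x$ are bounded in $L^\infty(4,L^\infty)$. So, by \eqref{prod},
$$ \| K h \|_{L^2(4,L^2_\mu)} \lesssim \| h \|_{L^2(5,L^2_\mu)} . $$
Let $A_+$ be the inverse of $L + u_x$ with the Dirichlet condition, and $A_-$ the inverse of $L - u_x$ with the Neumann condition, both with zero initial data. By Proposition \ref{propL} with $r = \frac{17}{4}$ and $r = \frac{19}{4}$, each arrow in
$$ L^2(4,L^2_\mu) \xrightarrow{\ A_+ \ } L^2(\tfrac92,L^2_\mu) \xrightarrow{\ A_- \ } L^2(5,L^2_\mu) $$
has norm at most $\sqrt2/\beta$. We fix $\beta = \beta(M)$ so large that
\begin{equation} \label{contraction}
A_- A_+ K \ \text{ has norm at most } \tfrac12 \text{ on } L^2(5,L^2_\mu), \qquad \mu = \pm \ell .
\end{equation}

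\noindent {\em Proof of (a).} By \eqref{contraction} with $\mu = \ell$, a Neumann series solves $h = A_- A_+ (F + Kh)$. Let $\lambda := A_+(F + Kh)$. By \eqref{energy},
$$ \| h \|_{L^2(5,L^2_\ell)} + \| h \|_{L^2(4,W^1_\ell)} + \| \lambda \|_{L^2(4,W^1_\ell)} \lesssim \| F \|_{L^\infty(4,Y)} . $$
In particular $h_t - h_{yy} \in L^2(4,L^2_\ell)$. The Neumann case of \eqref{heat1} then shows that $f := Ih$ satisfies \eqref{regf}. Comparing the equations for $h$ and $\lambda$ with \eqref{system}, we find that
$$ w := \lambda + \om \, I h_x $$
solves $P_u w = F$. It vanishes at $t = 0$ and at $y = 0$, and it belongs to $L^2(4,W^1_\ell)$.

It remains to trade derivatives in $x$ for derivatives in $y$. We have $w_t - w_{yy} = R$, where $R := F - B(u,w) - B(w,u)$. Using \eqref{estB} and \eqref{heat1} in turn, we get
$$ R \in L^2(3,L^2_\ell), \quad w \in L^2(3,W^2_\ell), \quad R \in L^2(2,Y), \quad w \in L^\infty(2,W^2_\ell), \quad R \in L^\infty(1,Y), $$
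each norm being $\lesssim \| F \|_{L^\infty(4,Y)}$. Estimate \eqref{heat2} concludes.

\medskip
\noindent {\em Proof of (b).} Since $Iw \in L^2(5,L^2_{-\ell})$, Proposition \ref{propL} provides $f \in L^2(5,W^1_{-\ell})$ with
$$ L f = I w, \qquad f|_{y=0} = 0, \qquad f|_{t=0} = 0 . $$
Write this equation as $f_t - f_{yy} = Iw - u f_x - v f_y$. By \eqref{heat1} with $p=1$, we have $f \in L^2(4,W^2_{-\ell})$. The right-hand side is then in $L^2(3,W^1_{-\ell})$ and vanishes at $y = 0$. So \eqref{heat1} with $p=2$ and the equation give \eqref{regf}, and Lemma \ref{lemfactor} applies.

Both $h = f_y$ and $\lambda = w - \om f_x$ lie in $L^2(3,W^1_{-\ell})$ and vanish at $t=0$, and $h_y = \lambda = 0$ at $y=0$. Thus \eqref{system} means that $h = A_- A_+ K h$. As $h \in L^2(5,L^2_{-\ell})$, \eqref{contraction} gives $h = 0$. Hence $f = 0$ and $w = 0$. \qed

\section{Existence of a Gevrey solution}

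Let $u_0$ be as in Theorem \ref{thm1}. We choose $\ell \in (\frac12,\frac34]$ with $\ell < \ell_0$. Applying H\"older's inequality
$$ \| g \|_{L^2_\ell} \le \| g \|_{L^2_{\ell_0}}^{\ell/\ell_0} \, \| g \|_{L^2}^{1 - \ell/\ell_0} $$
to $g = \hat u_0(k)$, we deduce from (D) that $u_0 \in G^m(L^2_\ell)$. The $y$-derivatives of $u_0$ already carry a weight of order at least $\gamma \ge \ell$. Hence $u_0 \in G^m(W^{s+1}_\ell)$, and in particular $u_0 \in G^m(X)$.

\subsection{Newton scheme}

Take $\rho_0 \in (0,1]$ such that $|u_0|_{9,X} < \infty$ for $\rho = \rho_0$. Let $\rho_n := \frac12 \rho_0 (1 + 2^{-n})$, and write $\| \cdot \|_{n,r,E}$ for the norm of $L^\infty(r,E)$ with $\rho = \rho_n$.

Let $w^0$ solve the heat equation with the Dirichlet condition and initial value $u_0$. We define inductively, by means of Theorem \ref{thm2}(a),
$$ u^n := w^0 + \dots + w^n, \qquad P_{u^n} w^{n+1} = - N(u^n), \qquad w^{n+1}|_{t=0} = 0 . $$
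By \eqref{taylor}, $N(u^n) = B(w^n,w^n)$ for all $n \ge 0$. Let $\eps_n := \| w^n \|_{n,9,X}$. By \eqref{heat2} and \eqref{estB}, there are constants $A$ and $C_0$, independent of $\beta$, $T$ and $n$, such that
$$ \eps_0 \le A, \qquad \| N(u^n) \|_{n,8,Y} \le C_0 \, \eps_n^2 . $$
We take the $\beta$ given by Theorem \ref{thm2} for $M := 2A + C_0 A^2$, and $T \le \rho_0/(4\beta)$. We claim that, if $T$ is small enough, the scheme is well defined and
\begin{equation} \label{induction}
\eps_n \le 2^{-16 n} A \qquad \text{for all } n .
\end{equation}
Assume this up to rank $n$. Then $u^n$ satisfies \eqref{hypM} with $\rho = \rho_n$, so $w^{n+1}$ exists and
$$ \| w^{n+1} \|_{n,1,X} \le C C_0 T^{1/4} \eps_n^2 . $$
We recover the eight missing derivatives by lowering the radius. Indeed $\br{k}^8 e^{-\delta \br{k}^\theta} \lesssim \delta^{-16}$, and the choice $\delta = \rho_n - \rho_{n+1} = 2^{-n-2} \rho_0$ gives
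$$ \eps_{n+1} \le C_1 T^{1/4} \, 2^{16 n} \eps_n^2 \le C_1 T^{1/4} \, 2^{-16 n} A^2, $$
with $C_1$ independent of $n$ and $T$. This proves \eqref{induction} when $C_1 T^{1/4} A \le 2^{-16}$.

Therefore $u^n$ converges in $L^\infty(9,X)$, with $\rho = \rho_0/2$, to a function $u$, and $N(u^n) \to 0$. By the equation, $\pa_t u^n$ converges in $L^\infty(8,L^2_\ell)$. So $N(u) = 0$ and $u|_{t=0} = u_0$. Since $\rho_0/2 - \beta T \ge \rho_0/4$, we have obtained a solution $u \in \G^\infty(X)$ of \eqref{Prandtl}.

What remains is ordinary parabolic regularity in $y$. Derivatives in $x$ no longer need to be counted, since the classes $\G^q(E)$ are stable under $\pa_x$.

\subsection{Regularity in $y$}

Consider the property
\begin{equation} \label{Rk}
\pa_t^i u \in \G^\infty(W_\ell^{k-2i}) \cap \G^2(W_\ell^{k+1-2i}) \qquad \text{for all } i \ge 0,
\end{equation}
where a space with a negative upper index imposes no condition. It holds for $k = 2$, by \eqref{heat1} and the equation. We show that, under (C), it holds up to $k = s+1$.

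Assume \eqref{Rk} for some $2 \le k \le s$. The Leibniz rule and \eqref{estB} give
\begin{equation} \label{Rsource}
\pa_t^{i+1} u - \pa_y^2 \pa_t^i u = - \pa_t^i B(u,u) \in \G^\infty(W_\ell^{k-1-2i}) \cap \G^2(W_\ell^{k-2i}).
\end{equation}
Write $k + 1 = 2j + p$ with $p \in \{1,2\}$. Then $\pa_t^j u$ solves a Dirichlet heat problem whose source is in $\G^2(W^{p-1}_\ell)$, and vanishes at $y=0$ if $p = 2$. The functions $\pa_t^i u$, $i < j$, are continuous in time with values in some $G^m_\tau(\T;W^1_\ell)$. So, by \eqref{traces}, the initial value of $\pa_t^j u$ is $u_{0,j}$. It belongs to $G^m(W^p_\ell)$ and vanishes at $y = 0$ by (C). From \eqref{heat1} we get
$$ \pa_t^j u \in \G^\infty(W^p_\ell) \cap \G^2(W^{p+1}_\ell). $$
This is \eqref{Rk} at rank $k+1$ for $i = j$. Relation \eqref{Rsource} then gives the case $i = j+1$, and successively the cases $i = j-1, \dots, 0$.

\subsection{Decay in $y$}

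Let $n = s+1$ if (C) holds, and $n = 2$ otherwise. We know that $u \in \G^\infty(W^n_\ell) \cap \G^2(W^{n+1}_\ell)$. With $\mu_k := \gamma - 1 + k$, we prove by induction on $k = 0, \dots, n$ that, after decreasing $T$,
\begin{equation} \label{Sk}
\pa_y^k u \in \G^\infty(L^2_{\mu_k}) \cap \G^2(W^1_{\mu_k}).
\end{equation}
Differentiating $Lu = 0$ gives, with $c_0 = 0$ and $c_k = 1-k$ for $k \ge 1$,
\begin{equation} \label{dyk}
(L + c_k u_x) \, \pa_y^k u = \sum_{j=1}^{k-1} \left[ \binom{k}{j+1} - \binom{k}{j} \right] \pa_y^j u_x \; \pa_y^{k-j} u .
\end{equation}
By the induction hypothesis the sum is in $\G^2(L^2_{\mu_k})$, because $W^1_\mu \subset \br{y}^{-\mu} L^\infty$ and $\mu_j + \mu_{k-j} \ge \mu_k$.

Let $\chi(y)$ be smooth, equal to $0$ near $y = 0$ and to $1$ for $y \ge 1$. The commutator $[L,\chi]$ is of first order in $y$ and supported in $y \le 1$. Hence $z := \chi \pa_y^k u$ solves a Dirichlet problem for $L + c_k u_x$, with source in $\G^2(L^2_{\mu_k})$ and initial value in $G^m(L^2_{\mu_k})$. We apply Proposition \ref{propL} with $\mu = \mu_k$ and $r=1$, choosing first $\rho$ small, then $\beta$ large, then $T \le \rho/(2\beta)$. By uniqueness of variational solutions, the solution it provides is $z$. This proves \eqref{Sk}.

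Thus $u \in \G^\infty(H^n_{\gamma-1})$, and consequently $\om \in \G^\infty(H^{n-1}_\gamma)$. This gives the existence in (i) and the sufficiency of (C) in (ii). Its necessity is checked in Appendix \ref{appC}.

\section{Uniqueness}

We first show that any solution $u$ in the class of Theorem \ref{thm1}(i) belongs to $\G^\infty(X)$. Only the property $u \in \G^\infty(L^2_\ell)$ needs a proof, and only when $\gamma - 1 < \ell$. For $0 \le \mu < \frac12$, $a \in L^2_\mu$ and $b \in H^1_{\gamma-1}$, we have
$$ |Ia| \lesssim \br{y}^{1/2-\mu} \| a \|_{L^2_\mu}, \qquad |b| \lesssim \br{y}^{-1/2} \| b_y \|_{L^2_1}. $$
So $u \in \G^\infty(L^2_\mu)$ implies $B(u,u) \in \G^\infty(L^2_{\mu+1/2})$, and then
$$ u = u_0 + \int_0^t \bigl( u_{yy} - B(u,u) \bigr) \in \G^\infty\bigl(L^2_{\min(\mu+1/2,\,\ell)}\bigr). $$
We use this with $\mu = 0$ and then with $\mu = \frac14$.

\medskip
Now let $u^1, u^2$ be two such solutions with the same data. Set $u := \frac12(u^1 + u^2)$ and $w := \frac12(u^1 - u^2)$. Then $N(u \pm w) = 0$, which by \eqref{taylor} means
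$$ P_u w = 0, \qquad N(u) = -B(w,w) \in \G^\infty(Y). $$
Hence, for some $\rho$ and $M$ independent of $\beta$, \eqref{hypM} holds and $w \in L^\infty(8,X)$. Theorem \ref{thm2}(b) gives $w = 0$ for $t \le \min(T, \rho/\beta)$. Repeating the argument on successive intervals of length $\rho/\beta$, we find $u^1 = u^2$ on $[0,T]$. \qed

\section{Conclusions}

We end with three comments on the scope of the proof.
\begin{itemize}
\item The cancellation in the Prandtl system is used only in Lemma \ref{lemfactor}. The restriction $m \le 2$ is essential only for \eqref{contraction}, where two gains of $1/m$ derivative must pay for the derivative in $K$.
\item Like \cite{GM}, we have treated two dimensions and a vanishing outer flow. General outer flows \cite{DG} and three dimensions \cite{LMY} are not covered here.
\item Condition (D) serves to keep $v$ bounded. Proposition \ref{propD} shows that some such condition is needed. We do not characterize the slowly decaying data for which a solution in \eqref{GMclass} still exists.
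\end{itemize}

\appendix

\section{Proof of technical lemmas} \label{apptech}

\subsection{Proof of Lemma \ref{lemprod}}

Since $\br{\cdot}^\theta$ is subadditive, we have $\Phi_r(k) \le \Phi_r(j) \Phi_r(k-j)$ and, for $r \ge 1$,
$$ \Phi_r(k) \le 2^r \, \Phi_r(j) \Phi_r(k-j) \bigl( \br{j}^{-1} + \br{k-j}^{-1} \bigr). $$
As $\br{\cdot}^{-1}$ is square summable, Young's convolution inequality gives \eqref{prod}.

For \eqref{comm}, let $\Phi$ be the Fourier multiplier with symbol $\Phi_r$, and write $\Phi(a z_x) = a \, \pa_x \Phi z + [\Phi,a] z_x$. After an integration by parts in $x$, the first term contributes at most $\frac12 \| a_x \|_{L^\infty} |z|^2_{r,L^2_\mu}$. For $\xi$ between $j$ and $k$,
$$ |\Phi_r'(\xi)| \lesssim \br{\xi}^{\theta-1} \Phi_r(\xi) \le \br{j}^{\theta-1} \br{k-j}^{1-\theta} \, \Phi_r(j) \Phi_r(k-j). $$
Using also $\br{j} \le \br{k} \br{k-j}$, we get
$$ |j| \, |\Phi_r(k) - \Phi_r(j)| \lesssim \Phi_{r+2}(k-j) \, \Phi_{r+\theta/2}(j) \, \br{k}^{\theta/2}. $$
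By Young's inequality, the commutator contributes at most a constant times
$$ \Bigl( \sum_n \Phi_{r+2}(n) \| \hat a(n) \|_{L^\infty} \Bigr) |z|^2_{r+\theta/2,L^2_\mu} \lesssim |a|_{r+3,L^\infty} \, |z|^2_{r+\theta/2,L^2_\mu}. $$

\subsection{Proof of Lemma \ref{lemheat}}

Extend $z_0$ and $R$ to $y \in \R$ as odd functions, or as even functions in the Neumann case. The conditions at $y=0$ ensure that the extensions keep their regularity. By uniqueness, $z$ is the restriction of the solution on the line. Each $\Phi_r(k) \hat z(k)$ solves a heat equation with source $\Phi_r(k) \hat R(k)$ and an extra damping coefficient $\beta \br{k}^\theta \ge 0$, which we may discard in the estimates.

Perform the $L^2_\mu(\R)$ energy estimate on its $y$-derivatives of order $0, \dots, p$. At order $p$, move one derivative off the source by an integration by parts. This is legitimate for smooth compactly supported data, and extends by density. Summing over $k$ gives \eqref{heat1}.

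The $W^2_\ell$ part of \eqref{heat2} follows from \eqref{heat1}. For the remaining part, write
$$ z_{yy}(t) = e^{t \pa_y^2} \pa_y^2 z_0 + \int_0^t \pa_y e^{(t-t') \pa_y^2} R_y(t') \, dt'. $$
The heat semigroup is a contraction on $L^\infty$, and $\| \pa_y e^{t\pa_y^2} \|_{L^2 \to L^\infty} \lesssim t^{-3/4}$. Since $\Phi_r$ is nonincreasing in time, Minkowski's inequality concludes.

\section{On the conditions (C) and (D)} \label{appsharp}

The existence and uniqueness proofs do not use this appendix.

\subsection{Compatibility} \label{appC}

Let $u$ be a solution satisfying \eqref{GMclass}. By the equation and induction on $j$, we have $\pa_t^j u \in \G^\infty(H^{s+1-2j}(0,1))$ for $2j \le s$, and $\pa_t^j u(t) \to u_{0,j}$ in the sense of distributions as $t \to 0$. This convergence therefore holds weakly in $H^1(\T \times (0,1))$. Since $\pa_t^j u$ vanishes at $y = 0$, so does $u_{0,j}$. Thus (C) is necessary.

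For $\sigma > \gamma + \frac12$, the function $u_0 = -y (1+y)^{-\sigma}$ has vorticity $\om_0 = ((\sigma-1) y - 1)(1+y)^{-\sigma-1}$. It belongs to $H^{s+1}_{\gamma-1}$, vanishes at $y=0$, and satisfies (H) and (H'). But $u_{0,1}|_{y=0} = 2\sigma \neq 0$, so (C) fails.

\subsection{Decay}

If $v$ is unbounded, vertical transport turns limited smoothness in $y$ into limited smoothness in $x$.

\begin{proposition} \label{propD}
Let $m \ge 1$, $s \ge 8$, $\gamma \ge 1$ and $\gamma + \frac12 < \sigma \le 2$. There is $u_0 \in G^1(H^{s+1}_{\gamma-1})$ satisfying {\em (H), (H')} and {\em (C)} such that \eqref{Prandtl} has no solution in the class \eqref{GMclass}, for any $T, \tau > 0$.
\end{proposition}

\begin{proof}
Take a smooth $U(y)$, equal to $-y$ near $0$ and to $-y^{1-\sigma}$ for $y \ge 2$, whose only critical point is a non-degenerate minimum. Take a smooth $0 \le \chi \le 1$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$, and a nonzero $\eta \in C_c^\infty(-1,1)$. With $\mu := \gamma + s$ and $y_n := 3 e^{n^4}$, set
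$$ u_0 := U(y) \bigl( 1 + \eps \chi(y) \sin x \bigr) + \eps \sum_{n \ge 1} \frac{\eta(y - y_n)}{n \, y_n^{\mu}} . $$
Then $u_0 \in G^1(H^{s+1}_{\gamma-1})$, and (H), (H') hold for small $\eps > 0$ because $\mu \ge \sigma + 2$. Condition (C) holds because $u_0 = -y$ near the wall. The initial normal velocity is $b(y) \cos x$, where $b := -\eps I(\chi U)$ satisfies $\eps/y \le b' \le y^{-1/2}$ for $y \ge 3$. So $b_n := b(y_n)$ obeys $\eps n^4 \le b_n \lesssim y_n^{1/2}$.

Suppose that $u$ is a solution satisfying \eqref{GMclass}. Then $u_t = u_{yy} - u u_x - (v/y)(y u_y)$ is in $\G^\infty(L^1)$, by Hardy's inequality $\| v/y \|_{L^2} \le 2 \| u_x \|_{L^2}$. Hence $v - b(y) \cos x$ is bounded. Moreover $z := \pa_y^{s+1} u \in \G^\infty(L^2_\mu)$, and by \eqref{dyk},
$$ z_t + \pa_y (v z) - z_{yy} \in \G^\infty(L^2_\mu). $$
For large $n$ and $t \le \min(T,1)$, we test this equation against $\varphi_n$, where
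$$ \varphi_n := \sin^2 x \; \eta^{(s+1)}(y - y_n - t b_n \cos x), \qquad J_n(t) := y_n^\mu \int_{\T \times \R_+} z \, \varphi_n . $$
The support of $\varphi_n(t)$ has bounded measure, and on it $|y - y_n| \lesssim y_n^{1/2}$, so that $|b(y) - b_n| \lesssim 1$. Hence $(\pa_t + v \pa_y) \varphi_n = (v - b_n \cos x) \pa_y \varphi_n$ is bounded uniformly in $n$, and $|J_n'| \lesssim 1$.

On the other hand,
$$ \varphi_n = \frac{\sin x}{t b_n} \, \pa_x \bigl[ \eta^{(s)}(y - y_n - t b_n \cos x) \bigr], $$
so an integration by parts in $x$ gives $|J_n(t)| \lesssim 1/(t b_n)$. Taking $t = n^{-2}$, we obtain $|J_n(0)| \lesssim n^{-2}$. But a direct computation gives $J_n(0) = \kappa/n + O(y_n^{\gamma - \sigma})$ with $\kappa > 0$. This is a contradiction.
\end{proof}

\end{document}
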